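\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}\newcommand{\cD}{\mathcal D}\newcommand{\cR}{\mathcal R}
\newcommand{\cJ}{\mathcal J}\newcommand{\cM}{\mathcal M}\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\tO}{\widetilde O}\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\DeclareMathOperator{\sech}{sech}\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}

\title{\textbf{Asymptotic stability of solitary waves for the 1D near-cubic Schr\"odinger equation under perturbations of small mass and large energy}}
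\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the solitary waves of $i\partial_t\psi+\partial_x^2\psi+|\psi|^2\psi+g(|\psi|^2)\psi=0$ on the line. For small waves with an internal mode, Rialland proved asymptotic stability under even perturbations that are small in $H^1$, assuming a Fermi golden rule. We prove $L^2$ orbital stability and asymptotic stability under perturbations that have no symmetry and are small only in $L^2$. Their $H^1$ norm may be as large as one likes, provided the $L^2$ norm is small in terms of it. We also give an explicit criterion for the Fermi golden rule. It proves the rule at all small frequencies when $g$ behaves like $s^\sigma$, for every real $\sigma>1$.
\end{abstract}

\section{Introduction}

This paper is about the equation
\begin{equation}\label{NLS}
i\partial_t\psi+\partial_x^2\psi+f(|\psi|^2)\psi=0,\qquad f(s)=s+g(s),\qquad (t,x)\in\R\times\R,
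\end{equation}
where the real function $g$ is negligible with respect to $s$ near $0$. Throughout, we make the assumption of \cite{Ri2}:
\[
(H_1)\qquad
\begin{array}{l}
g\in\mathscr C^5((0,\infty))\cap\mathscr C^1([0,\infty)),\quad g\not\equiv0\text{ near }0,\\
g^{(k)}(s)=o(s^{1-k})\ \text{ for }0\le k\le4\quad\text{and}\quad g^{(5)}(s)=O(s^{-4})\quad\text{as }s\to0^+.
\end{array}
\]
Put $F(s)=\int_0^sf$, $G(s)=\int_0^sg$ and $j(\psi)=\im(\bar\psi\,\partial_x\psi)$. The Cauchy problem is locally well-posed in $H^1$, and a solution continues as long as its $H^1$ norm is bounded \cite{Ca}. The flow preserves the mass $\int|\psi|^2$, the momentum $\int j(\psi)$ and the energy $\frac12\int(|\partial_x\psi|^2-F(|\psi|^2))$. It commutes with translations, phase rotations and Galilean boosts.

A solitary wave is a solution $e^{i\omega t}\phi_\omega(x)$ with $\phi_\omega\in H^1$ positive and even. It exists for small $\omega>0$, and it is orbitally stable in $H^1$ \cite{CL,We2}. The proof of this classical fact uses the energy as a Lyapunov functional. It gives no information on a perturbation such as $\epsilon e^{ix/\epsilon}h(x)$, whose mass is small but whose energy is not.

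Asymptotic stability of small solitary waves in $H^1$ was proved by Martel for $g=-s^2$ \cite{Ma1} and, for even data, for $g=s^2$ \cite{Ma2}. Rialland extended these results to general $g$ in \cite{Ri1} and \cite{Ri2} respectively. The paper \cite{Ri2} is our starting point. Cuccagna and Maeda treated even solutions for pure powers close to the cubic one \cite{CM1}, and powers close to the quadratic one in \cite{CM2}. For data in weighted Sobolev spaces we refer to \cite{CG,Li}. In all these works the perturbation is small in $H^1$. When it is small only in a weaker norm, Colliander, Keel, Staffilani, Takaoka and Tao obtained, for pure powers, bounds that grow polynomially in time \cite{CK1,CK2}. Mizumachi and Pelinovsky proved $L^2$ orbital stability for $g=0$ \cite{MP}, by a B\"acklund transformation that is specific to the integrable case.

Linearizing \eqref{NLS} at $\phi=\phi_\omega$ gives the operators $L_-=-\partial_x^2+\omega-f(\phi^2)$ and $L_+=L_--2\phi^2f'(\phi^2)$. An \emph{internal mode} is a nonzero real $H^2$ solution $V=(V_1,V_2)$, with $\lambda>0$, of
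\begin{equation}\label{IM}
L_+V_1=\lambda V_2,\qquad L_-V_2=\lambda V_1 .
\end{equation}
We call a frequency $\omega$ \emph{admissible} if the following three conditions hold.
\begin{itemize}
\item[$(A_1)$] The wave $\phi_\omega$ exists and $\partial_\omega\int\phi_\omega^2>0$.
\item[$(A_2)$] For $\lambda>0$, \eqref{IM} has no nonzero solution with $V'\in L^2$, except possibly for one value $\lambda\in(\omega/2,\omega)$, for which these solutions form a line. (This excludes a resonance at $\lambda=\omega$.)
\item[$(A_3)$] (Fermi golden rule.) If this internal mode exists, then the system
\begin{equation}\label{FGR}
L_+U_1-2\lambda U_2=\cG_1,\qquad L_-U_2-2\lambda U_1=\cG_2
\end{equation}
has no solution in $H^2\times H^2$, where, with $f',f''$ evaluated at $\phi^2$,
\[
\cG_1=\phi(3f'+2\phi^2f'')V_1^2-\phi f'V_2^2,\qquad \cG_2=2\phi f'V_1V_2 .
\]
\end{itemize}
To decide which small frequencies are admissible, set
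\[
\mathfrak A(s)=s^2g''-2sg'+5g-\frac{6G}s,\qquad
\mathfrak B(s)=sg'-3g+\frac{4G}s,\qquad
\eps_\omega=\max_{0\le k\le4}\ \sup_{0<s\le3\omega}|s^{k-1}g^{(k)}(s)|,
\]
\[
B_\omega=\frac1{\sqrt\omega}\int_\R\mathfrak B(\phi_\omega^2)\,dx,\qquad
\mathfrak F_\omega=\frac{2\sqrt2}\omega\int_\R\Big[\mathfrak A(2\omega\sech^2x)\cosh x\cos x+3\,\mathfrak B(2\omega\sech^2x)\sinh x\sin x\Big]dx,
\]
and consider the hypotheses
\[
(H_2^\pm)\qquad B_\omega/\eps_\omega^2\longrightarrow\pm\infty\quad\text{as }\omega\to0 .
\]
Hypothesis $(H_2^+)$ is the hypothesis $(H_2)$ of \cite{Ri2}, and $(H_2^-)$ corresponds to \cite{Ri1}.

\begin{theorem}\label{T1}
\begin{enumerate}
\item[(i)] Under $(H_2^-)$, every small $\omega$ is admissible and has no internal mode.
\item[(ii)] Under $(H_2^+)$, every small $\omega$ satisfies $(A_1)$ and $(A_2)$ and has an internal mode. There is $C_1$ such that every small $\omega$ with $|\mathfrak F_\omega|>C_1\eps_\omega^2$ is admissible. These frequencies form an open set that accumulates at $0$.
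\item[(iii)] Suppose that $g(s)\neq0$ for small $s>0$ and that, for some $\sigma>1$,
\begin{equation}\label{power}
\frac{s^kg^{(k)}(s)}{g(s)}\longrightarrow\sigma(\sigma-1)\cdots(\sigma-k+1)\quad\text{as }s\to0^+,\qquad 1\le k\le4 .
\end{equation}
Then every small $\omega$ is admissible.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (i) is essentially in \cite{Ri1}, and the existence and uniqueness of the mode in (ii) are Theorem 1 of \cite{Ri2}. What we add concerns $(A_3)$. Condition \eqref{power} covers $g=\pm s^\sigma$, all finite sums of such powers, and $\pm s^\sigma|\log s|^\theta$.
\end{remark}

\begin{remark}
For $g=s^\sigma$ one has $\mathfrak F_\omega=\mathfrak F(\sigma)\omega^{\sigma-1}$, where, with $Q=\sqrt2\sech$,
\begin{equation}\label{closed}
\mathfrak F(\sigma)=\frac{4(\sigma-1)(2\sigma^3-3\sigma^2+6\sigma-4)}{(\sigma+1)(2\sigma-1)}\int_\R Q^{2\sigma-1}\cos x\,dx>0 .
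\end{equation}
The values $\mathfrak F(2)=\frac{32\pi\sqrt2}{3\cosh(\pi/2)}$ and $\mathfrak F'(1)=\frac{2\pi\sqrt2}{\cosh(\pi/2)}$ agree with those computed for the Fermi constant in \cite{Ma2} and \cite{Ri2}. Apart from $\sigma=2$ and $\sigma$ close to $1$, the rule is checked in \cite{Ri2} only numerically.
\end{remark}

Our main result is the following. Here and below, $\|\cdot\|$ is the $L^2$ norm.

\begin{theorem}\label{T2}
Let $\omega_0$ be admissible. There is $C_0>0$ with the following property. Let $\psi_0\in H^1(\R)$, put $R=1+\|\partial_x\psi_0\|$, and assume that
\[
\epsilon:=\|\psi_0-\phi_{\omega_0}\|\le e^{-2C_0R^2}.
\]
Then the solution of \eqref{NLS} with $\psi(0)=\psi_0$ is global, and there are $\mathscr C^1$ functions $\gamma,y:[0,\infty)\to\R$ such that
\begin{equation}\label{orb}
\sup_{t\ge0}\big\|\psi(t,\cdot+y(t))-e^{i\gamma(t)}\phi_{\omega_0}\big\|\le e^{C_0R^2}\epsilon .
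\end{equation}
Moreover there are $\omega_+,\beta_+$ with $|\omega_+-\omega_0|+|\beta_+|\le e^{C_0R^2}\epsilon$ such that, as $t\to+\infty$, $\dot y\to2\beta_+$, $\dot\gamma\to\omega_++\beta_+^2$ and
\begin{equation}\label{asy}
e^{-i\gamma(t)}\psi(t,x+y(t))\longrightarrow e^{i\beta_+x}\phi_{\omega_+}(x)\quad\text{uniformly on bounded intervals.}
\end{equation}
\end{theorem}

\begin{remark}
Theorem 2 of \cite{Ri2} gives \eqref{asy}, with $y=\beta_+=0$, for small $\omega_0$ and even data that are close to $\phi_{\omega_0}$ in $H^1$. Besides $(H_2^+)$, it assumes that $\int(\cG_1\mathfrak g_1+\cG_2\mathfrak g_2)>0$ for a bounded solution $\mathfrak g$ of the homogeneous version of \eqref{FGR}. An integration by parts shows that this implies $(A_3)$. Our theorems therefore contain that result, and they remove both the parity and the smallness of $\partial_x(\psi_0-\phi_{\omega_0})$. Under \eqref{power}, no hypothesis is left to check. As far as we know, for data of large energy, \eqref{orb} is new even for the cubic--quintic equations.
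\end{remark}

\begin{remark}
Two questions are not settled here. The allowed size of $\epsilon$ depends on $R$, so we do not obtain stability in a full $L^2$ neighbourhood. Also, for an oscillating $g$ satisfying $(H_2^+)$, Theorem \ref{T1} says nothing on $(A_3)$ at the frequencies where $\mathfrak F_\omega=O(\eps_\omega^2)$.
\end{remark}

We now describe the proof and the layout. Section 2 contains the spectral analysis, based on a nonlinear version of the factorization of \cite{Ma1}, and Section 3 the decomposition of the solution. Let $n$ be the $L^2$ size of the perturbation. A virial estimate in the manner of \cite{KMM,Ma1} (Section 4), combined with a local estimate (Section 6), bounds the time integral of a local norm $\cD$ by the outgoing momentum, which is $O(nR)$. Section 5 proves the criterion for $(A_3)$ and completes Theorem \ref{T1}. In Section 7 we build a quantity comparable to the mass of the perturbation whose variation is $O(n\int\cD)=O(Rn^2)$. This is useless as it stands when $R$ is large. However, it shows that whenever $n$ doubles, a mass $O(n^2)$ leaves the soliton with momentum at least $cn$, and hence with kinetic energy bounded below. In Section 8 we prove that this momentum is never lost afterwards, although the equation is focusing. In Section 9 we deduce that $n$ doubles at most $CR^2$ times, and we conclude.

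We write $\la u,v\ra=\re\int u\bar v$ and $\la x\ra=(1+x^2)^{1/2}$. In Sections 2 and 5, constants do not depend on the small frequency $\omega$. Elsewhere they may depend on $g$ and $\omega_0$, but never on $R$, on $\epsilon$ or on time.

\section{The internal mode}

\subsection{Properties of the solitons}

The first lemma holds at any frequency.

\begin{lemma}\label{Linf}
Let $\lambda\ge0$ and $V'\in L^2$, and suppose that $L_+V_1-\lambda V_2$ and $L_-V_2-\lambda V_1$ decay exponentially. Then $V,V',V''$ are bounded, and they decay exponentially if $\lambda\ne\omega$.
\end{lemma}

\begin{proof}
The functions $V_\pm=\frac12(V_1\pm V_2)$ are $O(\la x\ra^{1/2})$, so $-V_\pm''+(\omega\mp\lambda)V_\pm$ decays exponentially. At each end, $V_\pm$ is thus an exponentially decaying function plus a solution of the homogeneous equation. As $V'\in L^2$, the latter is a decaying exponential, or a constant in the case of $V_+$ with $\lambda=\omega$.
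\end{proof}

In the rest of this section and in Section 5, $\omega$ is small and $\eps=\eps_\omega$. We rescale the frequency to $1$ and keep the letters $t,x,L_\pm,\lambda$. The soliton becomes $Q_\omega=\omega^{-1/2}\phi_\omega(\omega^{-1/2}\cdot)$ and $f$ becomes $f_\omega(s)=s+g(\omega s)/\omega$. We use the following facts from \cite[Section 2.1 and Lemma 1]{Ri2}:
\begin{equation}\label{Qest}
Q_\omega\asymp e^{-|x|},\qquad |\partial_x^l(Q_\omega-Q)|\le C\eps e^{-|x|}\quad(0\le l\le6).
\end{equation}
On even functions $L_+$ is invertible, and $\la L_+^{-1}Q_\omega,Q_\omega\ra$ tends to its negative cubic value. This gives $(A_1)$. With $\vartheta=s\partial_s$, define
\[
h(s)=\frac1s\int_0^sf_\omega,\qquad k=\vartheta h,\qquad \mathsf e=(\vartheta-1)h,\qquad a=(\vartheta-1)\mathsf e,\qquad b=\vartheta\mathsf e .
\]
Then $f_\omega=h+k$, $a(s)=\mathfrak B(\omega s)/\omega$ and $(\mathsf e+\vartheta a)(s)=\mathfrak A(\omega s)/\omega$. Also $|\vartheta^l\mathsf e(s)|\le C\eps s$ for $l\le4$ and $s\le3$. Unless stated otherwise, these functions are evaluated at $Q_\omega^2$. In particular $\int a=B_\omega$. From $(Q_\omega')^2=(1-h)Q_\omega^2$ we get
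\begin{equation}\label{Keq}
(\log Q_\omega)''+k=0,\qquad K''=(1+\mathsf e)K\quad\text{for }K=1/Q_\omega .
\end{equation}

\subsection{A nonlinear factorization}

\begin{lemma}\label{Lfact}
Let $\psi(t,x)$ be regular and nowhere zero. Define $r$ by $i\psi_t+\psi_{xx}+f_\omega\psi=r\psi$, and let $w=\psi_{xx}-\psi_x^2/\psi+k\psi$. Then, with all coefficients evaluated at $|\psi|^2$,
\begin{equation}\label{weq}
iw_t+w_{xx}+\frac{2w^2}\psi+aw-b\,\frac{\psi}{\bar\psi}\,\bar w=\psi\big(r_{xx}+(\vartheta k)(r-\bar r)\big)+rw .
\end{equation}
\end{lemma}

\begin{proof}
Write locally $\psi=e^\varphi$. Put $\varsigma=\varphi+\bar\varphi$, $Z=w/\psi=\varphi_{xx}+k$ and $\mathsf D=i\partial_t+\partial_x^2+2\varphi_x\partial_x$. From $i\varphi_t+\varphi_{xx}+\varphi_x^2+f_\omega=r$ we obtain
\begin{align*}
\mathsf D\varphi_{xx}&=-2\varphi_{xx}^2-(\vartheta f_\omega)\varsigma_{xx}-(\vartheta^2f_\omega)\varsigma_x^2+r_{xx},\\
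\mathsf Dk&=(\vartheta k)(\bar Z-Z+\varsigma_{xx}+\varsigma_x^2+r-\bar r)+(\vartheta^2k)\varsigma_x^2 .
\end{align*}
Since $\vartheta f_\omega=k+\vartheta k$, the terms in $\varsigma_x^2$ cancel in the sum. Using $\varsigma_{xx}=Z+\bar Z-2k$, we find
\[
\mathsf DZ=-2Z^2+(3k-\vartheta k)Z+(\vartheta k-k)\bar Z+r_{xx}+(\vartheta k)(r-\bar r).
\]
Finally $iw_t+w_{xx}=\psi\,\mathsf DZ+(r-f_\omega)w$, while $3k-\vartheta k-f_\omega=-a$ and $\vartheta k-k=b$.
\end{proof}

By \eqref{Keq}, $w=0$ for the soliton. Let $V$ solve \eqref{IM} with $\lambda>0$, and take $\psi=e^{it}(Q_\omega+\delta u^{(1)})$ with $u^{(1)}=V_1\cos\lambda t-iV_2\sin\lambda t$. Locally,
\[
w=\delta e^{it}(X_1e^{-i\lambda t}+X_2e^{i\lambda t})+O(\delta^2),
\]
where $X_1,X_2$ are real combinations of $V,V',V''$ with bounded coefficients. At order $\delta$, \eqref{weq} gives the transformed system of \cite{Ma1,Ri2}:
\begin{equation}\label{Xsys}
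-X_1''+(1-\lambda)X_1=aX_1-bX_2=:S,\qquad -X_2''+(1+\lambda)X_2=aX_2-bX_1 .
\end{equation}
For a positive function $\psi(x)$ one has $\psi^2(\psi''/\psi+f_\omega)'=(\psi w)'$. Linearizing in the direction $V_1$ gives $-\lambda Q_\omega^2(V_2/Q_\omega)'=(Q_\omega(X_1+X_2))'$. Differentiating once more, we recover $V$ from $X$:
\begin{equation}\label{inv}
V_1=\lambda^{-2}K\big(Q_\omega(X_1+X_2)\big)'',\qquad V_2=\lambda^{-1}L_+V_1 .
\end{equation}

\subsection{The spectrum}

We write $\tO(\cdot)$ for a bound that holds up to a fixed power of $\la x\ra$.

\begin{proposition}\label{Pspec}
Under $(H_2^-)$ or $(H_2^+)$, condition $(A_2)$ holds for small $\omega$. In the first case there is no internal mode. In the second there is one, it is even, and $\lambda=1-\alpha^2$ with $\alpha=\int_0^\infty a+O(\eps^2)>0$. If it is normalized by $X_1(0)=1$, then for $x\ge0$
\begin{gather*}
X_1=1+\tO(\eps),\qquad X_2=O(\eps e^{-x}),\qquad X_1'+\alpha X_1=\int_x^\infty a+\tO(\eps^2e^{-2x}),\\
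V_1=1-Q^2+\tO(\eps),\qquad V_2=\tO(1).
\end{gather*}
\end{proposition}

\begin{proof}
Let $V\neq0$ solve \eqref{IM} with $\lambda>0$ and $V'\in L^2$. By Lemma \ref{Linf} and \eqref{inv}, $X$ is bounded and nonzero. Put $\mu=\|X_1/\la x\ra\|_\infty$. The second equation of \eqref{Xsys} gives $\|X_2\|_\infty\le C\eps\mu$. Hence $\mu>0$ and $S=aX_1+O(\eps^2\mu e^{-2|x|})$.

If $\lambda>1$, then $X_1$ decays. Integrating from $+\infty$ gives $|X_1(x)|\le\int_x^\infty(x'-x)|S(x')|dx'\le C\eps\mu$ for $x\ge0$, and likewise for $x\le0$. This is impossible.

So $\lambda=1-\alpha^2$ with $\alpha\ge0$. Since $X_1$ is bounded,
\begin{equation}\label{Green}
2\alpha X_1(x)=\int e^{-\alpha|x-x'|}S(x')dx',\qquad X_1'(x)=-\frac12\int\sgn(x-x')e^{-\alpha|x-x'|}S(x')dx',
\end{equation}
and this holds for $\alpha=0$ too. Thus $|X_1'|\le C\eps\mu$ and $\mu\le2|X_1(0)|$. The solutions for a given $\lambda$ therefore form a line, and they are even. Normalize by $X_1(0)=1$. Then $X_1=1+O(\eps|x|)$, and \eqref{Green} at $x=0$ gives first $\alpha=O(\eps)$ and then $2\alpha=B_\omega+O(\eps^2)$.

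This contradicts $(H_2^-)$. Under $(H_2^+)$ it forces $\alpha>0$, so that $V\in H^2$. By \cite[Theorem 1]{Ri2}, exactly one $\lambda>0$ then admits a nonzero $H^2$ solution. The estimates on $X$ follow from \eqref{Xsys} and \eqref{Green}. By \eqref{Xsys}, the derivatives of $X$ of orders $1$ to $4$ are $\tO(\eps)$, and \eqref{inv} gives the estimates on $V$.
\end{proof}

\section{Modulated decomposition}

From now on, except in Section 5, we fix an admissible $\omega_0$, use the original variables, and let $\omega$ vary near $\omega_0$. We write the proofs in the presence of an internal mode. If there is none, set $z=0$ and erase the corresponding terms.

\subsection{Linear facts}

We identify $u=u_1+iu_2$ with $(u_1,u_2)$ and write $J(u_1,u_2)=(-u_2,u_1)$ for multiplication by $i$. For spectral purposes the components may be complex, and $i$ then denotes the scalar acting on them. Put
\[
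L=\operatorname{diag}(L_+,L_-),\qquad \cL=-JL,\qquad \mathcal N_\omega=\operatorname{span}(J\phi,\ \partial_\omega\phi,\ \phi',\ Jx\phi).
\]
The space $\mathcal N_\omega$ is invariant under $\cL$ and contains its kernel. By $(A_1)$ and \cite{We1},
\begin{equation}\label{coer}
\la Lu,u\ra\ge c\|u\|_{H^1}^2\qquad\text{whenever }\la Ju,\mathcal N_\omega\ra=0 .
\end{equation}
The vector $\xi=(V_1,-iV_2)$ satisfies $\cL\xi=-i\lambda\xi$. By \eqref{coer}, $\la V_1,V_2\ra>0$ and this isolated eigenvalue is algebraically simple, so the mode persists for $\omega$ near $\omega_0$. Every $u\in L^2$ is uniquely the sum of an element of $\mathcal N_\omega$, a term $\re(z\xi)$ with $z\in\C$, and a term $Pu$, the three summands lying in subspaces that are orthogonal for $\la J\cdot,\cdot\ra$. The projection $P=P_\omega$ commutes with $\cL$, and $\Pi=1-P$ has finite rank.

Let $\mathbf f(\psi)=f(|\psi|^2)\psi$. By $(H_1)$, $\mathbf f\in\mathscr C^3(\R^2)$ and $|D^l\mathbf f(\psi)|\lesssim|\psi|^{3-l}$ on bounded sets, for $l\le4$. Fix a small $\kappa\in(0,1)$ and put $\rho=(\sech x)^\kappa$. By the implicit function theorem in weighted spaces, $\phi$ is a $\mathscr C^3$ function of $\omega$ with values in $\rho^{10}H^2$, and $\xi$ is a $\mathscr C^2$ one. The coefficients of $D^2\mathbf f(\phi)$ are $\mathscr C^2$ with values in $\rho^{10}L^2$. We call a function \emph{localized} if it belongs to $\rho^4H^1$. We call an operator \emph{localized} if it is bounded from $\rho^{-4}L^2$ to $\rho^4H^1$.

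The comparison of $\cJ$ with $-J$ in the next lemma is a form of an observation of Buslaev and Perelman \cite{BP}.

\begin{lemma}\label{Lres}
For $s\in\R$ the operator $\cR(s)=(s-\cL)^{-1}P$ is well defined. It and its transpose map $\rho^4L^2$ to $\rho^4H^1$ with norm $O(\la s\ra^{-1/2})$. Moreover
\[
\cJ:=\frac1\pi\int_0^\infty\big(\cR(s)+\cR(-s)\big)ds=-J+\cK,\qquad \cK\text{ localized}.
\]
The operator $\cJ$ commutes with $\cL$, the operator $J\cJ$ is symmetric, and $\la J\cJ v,v\ra\asymp\|v\|^2$ on $\ran P$. These objects are $\mathscr C^2$ in $\omega$, with the same bounds.
\end{lemma}

\begin{proof}
Write $\cL=\cL^0+W$, where $\cL^0=-J(-\partial_x^2+\omega)$ and $W=O(\phi^2)$. The explicit kernel of $\cR^0(s)=(s-\cL^0)^{-1}$ shows that its norm is $O(\la s\ra^{-1})$ on $\rho^{l}L^2$ and $O(\la s\ra^{-1/2})$ from $\rho^lL^2$ to $\rho^lH^1$, for $|l|\le4$. On $\ran P$, the operator $s-\cL$ is Fredholm of index $0$. It is injective there by \eqref{coer}, since $\la Lv,\cL v\ra=0$. So $\cR(s)$ exists, and a Neumann series shows that it is $O(\la s\ra^{-1})$ on $L^2$. The resolvent identity gives
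\[
\cR-\cR^0=-\cR^0\Pi+\cR^0W(P+\cR W)\cR^0 .
\]
The last term is localized, with norm $O(\la s\ra^{-3/2})$. So is $(\cR^0(s)+\cR^0(-s))\Pi=-2\cR^0(s)\cR^0(-s)\cL^0\Pi$. With $\cR^0$ in place of $\cR$, the integral defining $\cJ$ converges strongly to $-J$. Since $\cR(s)^T=-J\cR(-s)J^{-1}$, all the mapping properties follow. These formulas can be differentiated twice in $\omega$. For $|s|\le1$, use $\cR(s)=(s-\cL P-2\Pi)^{-1}P$.

On $\ran P\cap H^1$, with the scalar product $\la L\cdot,\cdot\ra$, the operator $\cL$ is skew-symmetric and $\pm1-\cL$ are onto. It is therefore skew-adjoint, and the spectral theorem gives $\cJ=\cL|\cL|^{-1}$ and $\cJ^2=-1$ there. Hence
\[
\mathsf n(v,v'):=\la J\cJ v,v'\ra=\la L|\cL|^{-1}v,v'\ra
\]
is symmetric and nonnegative. We have seen that it is bounded on $L^2$. Finally $\|v\|^2=\mathsf n(\cJ PJv,v)\le C\|v\|\,\mathsf n(v,v)^{1/2}$ for $v\in\ran P$.
\end{proof}

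\subsection{The equations}

While $\psi(t)$ stays close in $L^2$ to the orbit of $\phi_{\omega_0}$, the implicit function theorem provides $\mathscr C^1$ parameters such that
\begin{equation}\label{dec}
\psi(t,x+y(t))=e^{i(\gamma(t)+\beta(t)x)}\big(\phi_{\omega(t)}(x)+u(t,x)\big),\qquad \la Ju,\mathcal N_\omega\ra=0 .
\end{equation}
Closeness in $L^2$ suffices, because the parameters can be moved onto the test functions. Initially $\|u\|+|\omega-\omega_0|+|\beta|\le C\epsilon$. Let $\eta>0$ be a small constant, to be fixed independently of $R$. Until Section 9 we work on an interval $[0,T]$ on which \eqref{dec} holds and
\begin{equation}\label{boot}
|\omega-\omega_0|\le\eta,\qquad R^2\|u\|\le\eta^2,\qquad \|u\|_\infty\le1 .
\end{equation}
Put $n(t)=\sup_{[0,t]}\|u\|$. Since $\psi$ is bounded, the conservation of mass and energy gives $\|\psi_x\|\le CR$. Pairing $(\partial_x+\beta J)(\phi+u)$ with $J\phi$ gives $|\beta|\le CR$. Therefore
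\begin{equation}\label{H1}
\|\psi_x\|+|\beta|+\|u_x\|\le CR,\qquad \|u\|_\infty\le C\eta .
\end{equation}
By the orthogonality conditions, the mass and the momentum are
\begin{equation}\label{cons}
M=\|\phi_\omega\|^2+\|u\|^2,\qquad \int j(\psi)=\beta M+\int j(u).
\end{equation}
Let $q(u)=\mathbf f(\phi+u)-\mathbf f(\phi)-D\mathbf f(\phi)u$, $m_1=\dot\gamma-\omega-\beta\dot y+\beta^2$ and $m_2=\dot y-2\beta$. Then
\begin{equation}\label{ueq}
u_t=\cL u+Jq(u)+\cM u+(\cM\phi-\dot\omega\,\partial_\omega\phi),\qquad \cM=-m_1J-\dot\beta xJ+m_2\partial_x ,
\end{equation}
and the term in parentheses lies in $\mathcal N_\omega$. Differentiating the orthogonality conditions gives a linear system for $m=(m_1,m_2,\dot\beta,\dot\omega)$. Its matrix is an invertible matrix plus pairings of $u$ with localized functions. Its right side consists of pairings of $q(u)$ with localized functions. Thus $m=m(\omega,u)=O(\|\rho u\|^2)$. With \eqref{cons} this gives
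\begin{equation}\label{gron}
\Big|\frac d{dt}\|u\|^2\Big|\le C\|u\|^2 .
\end{equation}
Write $u=U+v$ with $U=\re(z\xi)$ and $v=Pu$, so that $\|\rho u\|\asymp|z|+\|\rho v\|$. Projecting \eqref{ueq}, we obtain
\begin{gather}
|m|+|\dot z+i\lambda z|\le C\|\rho u\|^2,\label{mz}\\
v_t=\cL v+PJq(u)+\cM v+O(\rho^4\|\rho u\|^3).\label{veq}
\end{gather}
Now $D\mathbf f(\phi)v+q(u)-\mathbf f(v)=[\mathbf f(\phi+U+v)-\mathbf f(\phi+U)-\mathbf f(v)]+q(U)$, and the bracket is $O(|\phi+U||v|)$. So \eqref{veq} also reads
\begin{equation}\label{veq2}
v_t=J\big(v_{xx}-\omega v+\mathbf f(v)\big)+\cM v+\cF,\qquad |\cF|\le C\rho^4\big(|v|+\|\rho u\|^2\big).
\end{equation}

\section{Estimate at large scale}

For $A\ge32/\kappa$, to be chosen in Section 6, put
\[
\zeta=(\sech x)^{1/A},\qquad \Phi(x)=\int_0^x\zeta^2,\qquad \cD=\|(\zeta v)_x\|^2+\|\rho v\|^2+|z|^4 .
\]
Uniformly in $A$, we have $\|\rho v\|_{H^1}+\|\rho u\|^2\le C\cD^{1/2}$. Let $p(s)=sf(s)-F(s)=O(s^2)$. For a smooth function $\Theta$ that is bounded together with its derivatives, \eqref{veq2} gives
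\begin{align}
\frac d{dt}\int\Theta|v|^2&=\int\Theta'\big(2j(v)-m_2|v|^2\big)+2\la\cF,\Theta v\ra,\label{loc1}\\
\frac d{dt}\int\Theta j(v)&=\int\Theta'\big(2|v_x|^2-p(|v|^2)-m_2j(v)\big)-\frac12\int\Theta'''|v|^2
-\dot\beta\int\Theta|v|^2+\la J\cF,2\Theta v_x+\Theta'v\ra .\label{loc2}
\end{align}
Once the modulation is undone, these are the usual local conservation laws for an $H^1$ solution with an $H^1$ source.

The bound \eqref{mz} does not make $\dot\beta$ of order $\cD$. We correct $\beta$ by means of the momentum, a device that Chen, Li and Yang use for moving kinks \cite{CLY}. Put
\[
\nu=\frac{\int j(u)-\int j(v)}{M-\|v\|^2}=O(\|\rho u\|^2).
\]
With $\Theta=1$, \eqref{loc2} gives $\frac d{dt}\int j(v)=-\dot\beta\|v\|^2+O(\cD)$. By \eqref{cons}, $\frac d{dt}\int j(u)=-\dot\beta M$. Using also \eqref{loc1}, we get
\begin{equation}\label{beta}
\Big|\frac d{dt}\|v\|^2\Big|+|\dot\beta+\dot\nu|\le C\cD .
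\end{equation}

\begin{proposition}\label{Pvir}
Let $\mathbf I=\int\Phi\,(j(v)-\nu|v|^2)$. There is $C_*$ independent of $A$ such that, for $\eta$ small depending on $A$,
\[
\dot{\mathbf I}\ge\cD-C_*\big(\|\rho v\|^2+|z|^4\big),\qquad |\mathbf I|\le CAR\|u\| .
\]
\end{proposition}

\begin{proof}
The second bound follows from \eqref{H1} and $|\Phi|\le CA$. For the first, take $\Theta=\Phi$ and put $w=\zeta v$. Since $(\log\zeta)''=-A^{-1}\sech^2x$,
\[
2\int\zeta^2|v_x|^2-\frac12\int(\zeta^2)''|v|^2=2\|w_x\|^2+\int(\log\zeta)''|w|^2\ge2\|w_x\|^2-\|\rho v\|^2 .
\]
We treat the quartic term as in \cite{KMM}. Since $|\int_0^x\zeta^{-2}|\le CA\zeta^{-2}$, an integration by parts gives
\[
\int\zeta^2|v|^4=\int\zeta^{-2}|w|^4\le CA\int\zeta|v|^3|w_x|,\qquad\text{hence}\qquad\int\zeta^2|v|^4\le CA^2\|v\|_\infty^2\|w_x\|^2 .
\]
As $|\Phi|\le|x|$, the term of \eqref{loc2} that contains $\cF$ is at most $C(\|\rho v\|+|z|^2)\cD^{1/2}$, with $C$ independent of $A$. The remaining terms of $\dot{\mathbf I}$ are
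\[
-(m_2+2\nu)\int j(w)-(\dot\beta+\dot\nu)\int\Phi|v|^2+\nu m_2\|w\|^2-2\nu\la\cF,\Phi v\ra .
\]
They are $O(A\eta\cD)$, by \eqref{beta}, $|m_2|+|\nu|\le C\cD^{1/2}$ and $|\int j(w)|\le\|v\|\,\|w_x\|$.
\end{proof}

\section{The Fermi golden rule}

We return to the rescaled setting of Section 2.

\begin{proposition}\label{PFGR}
Assume $(H_2^+)$. If $\omega$ is small and $(A_3)$ fails, then $|\mathfrak F_\omega|\le C_1\eps_\omega^2$.
\end{proposition}

\begin{proof}
\emph{Step 1: the second harmonic.} Let $(U_1,U_2)$ be an $H^2$ solution of the rescaled system \eqref{FGR}. We may take it real and even. The quadratic part of the nonlinearity, evaluated at $u^{(1)}$, is $q_0+\frac12(\cG_1\cos2\lambda t-i\cG_2\sin2\lambda t)$, with $q_0$ real, even and exponentially decaying. Put
\[
u^{(2)}=L_+^{-1}q_0+\tfrac12(U_1\cos2\lambda t-iU_2\sin2\lambda t).
\]
Then $\psi=e^{it}(Q_\omega+\delta u^{(1)}+\delta^2u^{(2)})$ solves the equation locally up to $O(\delta^3)$. Let $Z_1$ and $Z_2$ be the coefficients of $\delta^2e^{-2i\lambda t}$ and $\delta^2e^{2i\lambda t}$ in $e^{-it}w$. With $\tau^2=2\lambda-1=1-2\alpha^2$, equation \eqref{weq} at order $\delta^2$ gives
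\begin{align}
Z_1''+\tau^2Z_1+aZ_1-bZ_2&=-2KX_1^2-(\vartheta a)KV_1X_1+K\big((\vartheta b)V_1+bV_2\big)X_2,\label{Z1}\\
Z_2''-(2+\tau^2)Z_2+aZ_2-bZ_1&=-2KX_2^2-(\vartheta a)KV_1X_2+K\big((\vartheta b)V_1-bV_2\big)X_1.\label{Z2}
\end{align}
All these functions are even, and we work on $x\ge0$.

By Lemma \ref{Linf}, $u^{(2)}$ decays. The only part of $e^{-it}w$ of order $\delta^2$ that need not tend to $0$ is therefore $-K(u^{(1)}_x-u^{(1)}Q_\omega'/Q_\omega)^2$. Here $u^{(1)}=V_+e^{-i\lambda t}+V_-e^{i\lambda t}$. The differential equations give, with one derivative,
\[
V_+=ce^{-\alpha x}+O(e^{-2x}),\quad V_-=O(e^{-x}),\quad X_1=c'e^{-\alpha x}+O(e^{-2x}),\quad K=c''e^x+O(e^{-x}).
\]
Hence $Z_2\to0$ and, for some constant $c_0$,
\[
Y:=Z_1+(1-\alpha)^{-2}KX_1^2=c_0e^{(1-2\alpha)x}+o(1).
\]

\emph{Step 2: removing the growing term.} From \eqref{Keq} and \eqref{Xsys},
\begin{align*}
(\partial_x^2+\tau^2)(KX_1^2)={}&2(1-\alpha)^2KX_1^2+\mathsf eKX_1^2-2KX_1S+2K\big((X_1')^2-\alpha^2X_1^2\big)\\
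&+4X_1\big[K'(X_1'+\alpha X_1)+\alpha(K-K')X_1\big].
\end{align*}
By \eqref{Qest}, $\sqrt2K=\cosh x+O(\eps e^x)$ and $\sqrt2K'=\sinh x+O(\eps e^x)$. Also $(e^x(K-K'))'=-e^x\mathsf eK=O(\eps)$, so $\sqrt2(K-K')=e^{-x}+\tO(\eps e^{-x})$. Proposition \ref{Pspec} and \eqref{Z1} now give
\begin{equation}\label{Yeq}
Y''+\tau^2Y+aY-bZ_2=\Sigma/\sqrt2+\tO(\eps^2e^{-x}),
\end{equation}
where
\[
\Sigma=(\mathsf e-a)\cosh x+4\sinh x\int_x^\infty a+4e^{-x}\int_0^\infty a-(\vartheta a)(\cosh x-2\sech x).
\]
Within the same error, we evaluate $\mathsf e$, $a$ and $\vartheta a$ in $\Sigma$ at $Q^2$ instead of $Q_\omega^2$.

By \eqref{Yeq}, $Y''+\tau^2Y$ decays exponentially, so $Y$ is bounded. Thus $c_0=0$, and $Y,Y'\to0$. Integrate \eqref{Yeq} from $+\infty$, and invert $-\partial_x^2+2+\tau^2$ in \eqref{Z2}. This gives
\[
\|Y\|_\infty+\|Z_2\|_\infty\le C\eps(1+\|Y\|_\infty+\|Z_2\|_\infty),
\]
so both norms are $O(\eps)$. Now multiply \eqref{Yeq} by $\cos\tau x$ and integrate over $(0,\infty)$. There is no boundary term, and we find $\int_0^\infty\Sigma\cos x\,dx=O(\eps^2)$.

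\emph{Step 3: the integral.} We have $\int_0^x\sinh\cdot\cos=\frac12(\cosh x\cos x+\sinh x\sin x-1)$ and $\int_0^\infty e^{-x}\cos x\,dx=\frac12$. The two middle terms of $\Sigma$ therefore contribute $2\int_0^\infty a\,(\cosh x\cos x+\sinh x\sin x)$. Since $\partial_x[a(Q^2)]=-2(\vartheta a)\tanh x$, the last term of $\Sigma$ equals $(\vartheta a)\cosh x+\partial_x[a(Q^2)]\sinh x$. After an integration by parts,
\[
\int_0^\infty\Sigma\cos x\,dx=\int_0^\infty\big[(\mathsf e+\vartheta a)\cosh x\cos x+3a\sinh x\sin x\big]dx=\frac{\mathfrak F_\omega}{4\sqrt2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Propositions \ref{Pspec} and \ref{PFGR} give (i) and (ii), except for the last sentence of (ii). Put $\widetilde B_\omega=\omega^{-1}\int\mathfrak B(\omega Q^2)$, so that $\widetilde B_\omega=B_\omega+O(\eps_\omega^2)$. For $g=s^\sigma$,
\[
\mathfrak A=\frac{(\sigma-1)(\sigma^2-\sigma+1)}{\sigma+1}s^\sigma,\qquad \mathfrak B=\frac{(\sigma-1)^2}{\sigma+1}s^\sigma .
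\]
Moreover $\int\sech^{2\sigma}x\sinh x\sin x=\frac1{2\sigma-1}\int\sech^{2\sigma-1}x\cos x$. This gives the formula in \eqref{closed}. It also gives $\widetilde B_\omega=B(\sigma)\omega^{\sigma-1}$ with $B(\sigma)=\frac{(\sigma-1)^2}{\sigma+1}\int Q^{2\sigma}$. With $N=2\sigma-1$, we have
\[
4(2\sigma^3-3\sigma^2+6\sigma-4)=N^3+9N-6,\qquad
\int_\R\sech^Nx\,\cos(\mu x)\,dx=\frac{2^{N-1}\Gamma(\frac{N+i\mu}2)\Gamma(\frac{N-i\mu}2)}{\Gamma(N)} .
\]
Hence $\mathfrak F(\sigma)>0$ for $\sigma>1$.

Assume \eqref{power}. Then $|g(s)|/s$ increases near $0$, so $\eps_\omega\le C|g(\omega)|/\omega$. Also $g(\omega s)/g(\omega)\to s^\sigma$, with two derivatives. By dominated convergence, $B_\omega\sim B(\sigma)g(\omega)/\omega$ and $\mathfrak F_\omega\sim\mathfrak F(\sigma)g(\omega)/\omega$. As $g(\omega)/\omega\to0$, part (iii) follows.

The set in (ii) is open by continuity. To see that it accumulates at $0$, consider
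\[
\frac{B(\sigma)}{\mathfrak F(\sigma)}=\frac{(\sigma-1)\,\Gamma(\sigma)^2}{\sqrt2\,(2\sigma^3-3\sigma^2+6\sigma-4)\,\Gamma(\sigma-\frac{1+i}2)\,\Gamma(\sigma-\frac{1-i}2)} .
\]
The polynomial $N^3+9N-6$ has one root in $(0,\frac23)$ and two roots with negative real part. So this quotient is holomorphic for $\re\sigma\ge\frac56$, and it is $O(1/|\sigma|)$ there by Stirling's formula. By the Paley--Wiener theorem it equals $\int_0^\infty\varpi(t)e^{-(\sigma-1)t}dt$ for some $\varpi$ with $e^{t/6}\varpi\in L^2$. In particular $\varpi\in L^1$. The identity
\[
\widetilde B_\omega=\int_0^\infty\varpi(t)\,\mathfrak F_{\omega e^{-t}}\,dt
\]
thus holds for polynomials $g$ divisible by $s^2$. Both sides are linear in $g$ and continuous for the norm $\max_{k\le2}\sup_{(0,2\omega]}|s^{k-1}g^{(k)}|$. Any $g$ satisfying $(H_1)$ is a limit of such polynomials in this norm: cut it off near $0$, then approximate $g''$ uniformly. So the identity holds for our $g$. If $|\mathfrak F_\omega|\le C_1\eps_\omega^2$ for all small $\omega$, then $B_\omega=O(\eps_\omega^2)$, because $\eps_\omega$ is nondecreasing. This contradicts $(H_2^+)$.
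\end{proof}

\section{Estimate of the internal mode and of the local radiation}

Cuccagna and Maeda \cite{CM1} replaced the second virial argument of \cite{Ma2} by a smoothing estimate. We follow that idea, with a stationary inequality that also controls the internal mode. In this section $\cL,P,\Pi,\lambda,\xi$ are taken at $\omega_0$. Let $q_2(u)=\frac12D^2\mathbf f(\phi)(u,u)$. Then
\[
Jq_2(\re(z\xi))=z^2\mathbf G+\bar z^2\overline{\mathbf G}+|z|^2\mathbf G_0,\qquad \mathbf G=\tfrac14(i\cG_2,\cG_1).
\]
Condition $(A_3)$ says that $\mathbf G\notin(\cL+2i\lambda)H^2$. The same holds for $P\mathbf G$, since $\cL+2i\lambda$ is invertible on $\ran\Pi$.

\begin{lemma}\label{Lstat}
Let $\theta>0$. If $A$ is large enough, then for all $\tau\in\R$, $Z_\pm\in\C$ and $h\in H^1(\R;\C^2)$,
\[
\|\rho h\|+|Z_+|+|Z_-|\le\theta\|(\zeta h)'\|+A\Big(\|(i\tau-\cL)h-Z_+P\mathbf G-Z_-P\overline{\mathbf G}\|_{L^2(-A,A)}+\sum_\pm|(\tau\pm2\lambda)Z_\pm|+\|\Pi h\|\Big).
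\]
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $(\tau_l,Z_{\pm,l},h_l)$ with $A_l\to\infty$ and with left side equal to $1$. The quantity in parentheses tends to $0$, and $\|(\zeta_lh_l)'\|\le1/\theta$. Hence $|\zeta_lh_l|\le C\la x\ra^{1/2}$. Along a subsequence, $Z_{\pm,l}\to Z_\pm$ and $h_l\to h$ locally uniformly, with $h'\in L^2$. By dominated convergence $\rho h_l\to\rho h$ in $L^2$. So $\|\rho h\|+|Z_+|+|Z_-|=1$ and $\Pi h=0$.

If $|\tau_l|\to\infty$, then $Z_\pm=0$. Testing the equation against a fixed test function and dividing by $\tau_l$ gives $h=0$, a contradiction. We may thus assume $\tau_l\to\tau$, and then
\[
(i\tau-\cL)h=Z_+P\mathbf G+Z_-P\overline{\mathbf G},\qquad(\tau\pm2\lambda)Z_\pm=0 .
\]
If $Z_+\ne0$, then $\tau=-2\lambda$ and $Z_-=0$. Lemma \ref{Linf} gives $h\in H^2$, which contradicts $(A_3)$. The case $Z_-\ne0$ is conjugate to this one. Hence $(i\tau-\cL)h=0$. By $(A_2)$ if $\tau\ne0$, and by Lemma \ref{Linf} if $\tau=0$, we have $h\in\ran\Pi$. So $h=0$, again a contradiction.
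\end{proof}

\begin{proposition}\label{Pdis}
One can fix $A$ so that, for $\eta$ small and $t\in[0,T]$,
\begin{equation}\label{dis}
\int_0^t\cD\le2\big(\mathbf I(t)-\mathbf I(0)\big)+Cn(t)^2\le CRn(t).
\end{equation}
\end{proposition}

\begin{proof}
Put $v^\flat=v-|z|^2\cR(0)\mathbf G_0$. We have $|q(u)-q_2(U)|\le C\eta(|v|+|U|^2)$ and $|\omega-\omega_0|\le\eta$. From \eqref{mz} and \eqref{veq} it follows that
\[
\|v^\flat_t-\cL v^\flat-z^2P\mathbf G-\bar z^2P\overline{\mathbf G}\|_{L^2(-A,A)}+|(\partial_t+2i\lambda)z^2|+\|\Pi v^\flat\|\le C_A\eta\,\cD^{1/2}.
\]
Let $t\ge2$. Multiply $(v^\flat,z^2,\bar z^2)$ by a $1$-Lipschitz cutoff in time, supported in $[0,t]$ and equal to $1$ on $[1,t-1]$. Take the Fourier transform in time, apply Lemma \ref{Lstat} for each $\tau$, and use Plancherel's theorem. Since $\|(\zeta v^\flat)_x\|\le C\cD^{1/2}$ and $\|\rho v\|\le\|\rho v^\flat\|+C|z|^2$, we get
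\[
\int_0^t\big(\|\rho v\|^2+|z|^4\big)\le(C\theta^2+C_A\eta^2)\int_0^t\cD+C_An(t)^2,
\]
with $C$ independent of $A$ and $\theta$. For $t\le2$ this is obvious. Choose $\theta$, then $A$, then $\eta$, so that $C_*(C\theta^2+C_A\eta^2)\le\frac12$, and integrate the inequality of Proposition \ref{Pvir}.
\end{proof}

From now on $A$ is fixed, and constants may depend on it.

\section{An almost conserved mass}

Since the energy of $u$ is not small, we need another way to control $\|u\|$. We use a quadratic form in which the radiation counts twice as much as the internal mode. This reflects the resonance that turns two quanta of the mode into one quantum of radiation. The same factor appears in the equipartition of mass studied in \cite{GW}.

\begin{proposition}\label{Pmass}
For $t\in[0,T]$,
\begin{equation}\label{mass}
\|u(t)\|^2\le Cn(0)^2+Cn(t)\int_0^t\cD .
\end{equation}
\end{proposition}

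\begin{proof}
Call a term \emph{negligible} if it is $O(\|u\|\cD)$. This is the case for
\begin{equation}\label{negl}
\|\rho u\|\,\|\rho v\|^2,\qquad\|\rho u\|^3\|\rho v\|,\qquad |z|^5,\qquad\int\rho^2|v|^3\le\|v\|\,\|\rho v\|\,\|\rho v\|_\infty .
\end{equation}
It suffices to find a functional comparable to $\|u\|^2$ whose derivative is negligible.

\emph{Step 1: the quadratic part.} For $u\in L^2$ put $\cT u=\re(-iz\xi)+2\cJ v$, where $v=Pu$, and
\[
N_2(u)=\tfrac12\la J\cT u,u\ra=\tfrac12\la V_1,V_2\ra|z|^2+\la J\cJ v,v\ra .
\]
By Lemma \ref{Lres}, $N_2(u)=\|u\|^2+\la\cK_1u,u\ra$ with $\cK_1$ symmetric and localized, and $N_2(u)\asymp\|u\|^2$ under the orthogonality conditions. The form $N_2$ is preserved by the flow of $\cL$ and by the addition of elements of $\mathcal N_\omega$. The operator $\cM$ does not contribute to the derivative of $\|u\|^2$. So \eqref{ueq} gives
\begin{equation}\label{N2}
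\dot N_2=\la q(u),\cT u\ra+2\la\cK_1u,\cM u\ra+\dot\omega\la\partial_\omega\cK_1u,u\ra .
\end{equation}

\emph{Step 2: the cubic correction.} The cubic term $\la q_2(u),\cT u\ra$ is the derivative of $E(u)=\frac13\la q_2(u),u\ra$ in the direction $\cT u$. The part of $E$ of degree at most $1$ in $v$ has the form
\[
E^\flat(u)=E(U)+\re\big(\bar z^2\ell_2(v)\big)+|z|^2\ell_0(v),
\]
where $\ell_2,\ell_0$ are integrals against localized functions. We extend them complex-linearly. Then
\[
DE^\flat(u)[\cT u]=DE(U)[\cT U]+2\re\big(\bar z^2\ell_2((i+\cJ)v)\big)+2|z|^2\ell_0(\cJ v).
\]
Define $\mathcal S=-\frac1\pi\int_\R(s+2i\lambda)^{-1}\cR(s)\,ds$. Since $(2i\lambda+\cL)\cR(s)=(s+2i\lambda)\cR(s)-P$, we have
\[
(2i\lambda+\cL)\mathcal S=-(iP+\cJ).
\]
This is where the factor $2$ in $\cT$ matters: $i+\cJ$ vanishes on the half of the spectrum that contains $-2i\lambda$. Put
\[
N_3(u)=-\lambda^{-1}E(U)+2\re\big(\bar z^2\ell_2(\mathcal Sv)\big)+2|z|^2\ell_0(\cJ\cR(0)v).
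\]
Then $DN_3(u)[\cL u]=-DE^\flat(u)[\cT u]$, and $DN_3(u)$ vanishes on $\mathcal N_\omega$. By Lemma \ref{Lres}, $N_3$ is a cubic polynomial in finitely many pairings of $u$ with localized functions, and it is $\mathscr C^2$ in $\omega$. With $r=q-q_2$, we obtain $\frac d{dt}(N_2+N_3)=\mathscr E(\omega,u)$, where
\begin{align*}
\mathscr E={}&D(E-E^\flat)(u)[\cT u]+2\la u,Jr(u)\ra+2\la\cK_1u,Jr(u)+\cM u\ra\\
&+DN_3(u)[Jq(u)+\cM u]+\dot\omega\big(\la\partial_\omega\cK_1u,u\ra+\partial_\omega N_3(u)\big).
\end{align*}
Here $\cM$ and $\dot\omega$ are expressed through $m(\omega,u)$.

\emph{Step 3: $\mathscr E(\omega,u)-\mathscr E(\omega,U)$ is negligible.} The first term of $\mathscr E$ is cubic, at least quadratic in $v$, and carries a factor $O(\phi)$. It is bounded by the quantities \eqref{negl}.

View $r$ as a function of $u$ and of the value of $\phi$. Since $\mathbf f\in\mathscr C^3$,
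\begin{equation}\label{rest}
|r|\lesssim|u|^3,\qquad|D_ur|+|\partial_\phi r|\lesssim|u|^2,\qquad|\partial_\phi D_ur|\lesssim|u| .
\end{equation}
For $\phi=0$ we have $r=\mathbf f(u)$, so $u\cdot Jr=0$. Hence $|D_u(u\cdot Jr)|\lesssim\min(|u|^3,\phi|u|^2)$. Use the first bound where $|v|\le|U|$ and the second elsewhere. This gives
\[
|u\cdot Jr(u)-U\cdot Jr(U)|\lesssim|U|^3|v|+\phi|v|^3,
\]
whose integral is negligible.

In the other terms, $u$, $q(u)$ and $r(u)$ occur only against localized functions or operators. We have
\[
|m(\omega,u)-m(\omega,U)|+\int\rho^4|q(u)-q(U)|\lesssim\|\rho u\|\,\|\rho v\|,\qquad
\int\rho^4|r(u)-r(U)|\lesssim|z|^2\|\rho v\|+\int\rho^4|v|^3 .
\]
So their contribution to the difference is $O(\|\rho u\|^3\|\rho v\|+\int\rho^2|v|^3)$, which is negligible.

\emph{Step 4: the terms of order $|z|^4$.} The solution $\bar\psi(-t)$ has the decomposition $(\omega,\bar u)(-t)$. Therefore
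\[
N^\sharp(u)=\tfrac12\big[(N_2+N_3)(u)+(N_2+N_3)(\bar u)\big]
\]
has derivative $\frac12[\mathscr E(\omega,u)-\mathscr E(\omega,\bar u)]$. Conjugation changes $(z,v)$ into $(\bar z,\bar v)$. By Step 3, up to a negligible term, $\dot N^\sharp$ equals
\[
\mathscr E_0(\omega,z)=\tfrac12\big[\mathscr E(\omega,\re(z\xi))-\mathscr E(\omega,\re(\bar z\xi))\big].
\]
The first term of $\mathscr E$ vanishes when $v=0$. With \eqref{rest}, this gives $|\mathscr E_0|\lesssim|z|^4$ and $|D_z\mathscr E_0|+|\partial_\omega\mathscr E_0|\lesssim|z|^3$. Also $\mathscr E_0$ is odd under $z\mapsto\bar z$, so its mean on each circle $|z|=\text{const}$ is zero. Hence
\[
N_4(\omega,z)=-\frac1{2\pi\lambda}\int_0^{2\pi}\theta\,\mathscr E_0(\omega,e^{-i\theta}z)\,d\theta
\quad\text{satisfies}\quad D_zN_4[-i\lambda z]=-\mathscr E_0 .
\]
By \eqref{mz}, $\dot N_4+\mathscr E_0=O(|z|^3\|\rho u\|^2)$ is negligible. The functional $N^\sharp+N_4$ has the required properties.
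\end{proof}

\section{Escape of momentum}

In a focusing equation, the momentum to the right of a moving point need not increase, since the point may lie inside a small soliton. We avoid this by letting the point be selected by a maximization, which forces the density around it to be low. Taking a maximum to keep a virial weight away from clusters is an idea from Graf's work on $N$-body scattering \cite{Gr}. The next statement does not involve the soliton.

\begin{proposition}\label{Pesc}
Let $M_0\ge1$, and let $\psi$ be an $H^1$ solution of \eqref{NLS} on $[t_0,t_1]$ with $\|\psi\|^2\le M_0$ and $|\psi|\le M_0$. Let $\Lambda>0$, $L_0\ge1$ and $x_0\in\R$. There is a function $\chi_0:\R\to[0,1]$, equal to $0$ for $x\le x_0$ and to $1$ for $x\ge x_0+2M_0L_0$, such that
\[
\int\Big(j(\psi)-\frac\Lambda2|\psi|^2\Big)_+(t_1)\,dx\ \ge\ \int\chi_0\,\big(j(\psi)-2\Lambda|\psi|^2\big)(t_0)\,dx-\frac{C}{\Lambda L_0}.
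\]
The constant $C$ depends only on $M_0$ and $g$.
\end{proposition}

\begin{proof}
We may assume that $t_0=0<t_1$ and $x_0=-M_0L_0$. Replace $\psi$ by the solution $e^{-i(\Lambda x+\Lambda^2t)}\psi(t,x+2\Lambda t)$. Write $\varrho=|\psi|^2$ and $j=j(\psi)$ for the new solution. Up to a translation, the old momentum density is $j+\Lambda\varrho$. We have
\[
\varrho_t=-2j_x,\qquad j_t=-\partial_x\big(2|\psi_x|^2-\tfrac12\varrho_{xx}-p(\varrho)\big).
\]
Fix a real $\theta\in\mathscr C_c^\infty((0,1))$ with $\int\theta^2=1$. Put $\chi(X)=\int_0^X\theta^2$ and $\Upsilon(X)=\int_0^X\chi$. Note that $0\le X\chi-\Upsilon\le\chi$. For $\mu\in\R$ set
\[
L(t)=L_0+\frac{\Lambda t}{M_0},\qquad \ell=\sqrt L,\qquad X=\frac{x+L\mu}\ell,
\]
\[
\mathbf H_\mu(t)=\int\big(\ell\,\Upsilon(X)-\Upsilon(x)\big)\varrho\,dx+2\int_0^t\!\!\int\chi(x)j\,dx\,dt'-\frac{L\mu^2}2,\qquad \mathbf H=\max_{\mu\in\R}\mathbf H_\mu .
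\]
The two terms that do not depend on $\mu$ only serve to make the weight bounded. Their time derivatives cancel.

\emph{Maximizers.} The maximum exists, since the first term grows at most linearly in $\mu$. At a maximizer, $\partial_\mu\mathbf H_\mu=0$ gives
\begin{equation}\label{mu}
\mu=\int\chi(X)\varrho\in[0,M_0].
\end{equation}
In particular $\mathbf H$ is continuous. With $d=3/\ell$, the inequality $\mathbf H_{\mu+d}+\mathbf H_{\mu-d}\le2\mathbf H_\mu$ reads
\[
\ell\int\big(\Upsilon(X+3)+\Upsilon(X-3)-2\Upsilon(X)\big)\varrho\le9 .
\]
The weight is nonnegative, and it is at least $1$ for $X\in[0,1]$. Hence, at a maximizer,
\begin{equation}\label{low}
\mu_*:=\int_{0\le X\le1}\varrho\le\frac9\ell .
\end{equation}

\emph{Derivatives in time.} For fixed $\mu$, the function $\mathbf H_\mu$ is $\mathscr C^2$. With $s=\dot L\mu-X\dot\ell$,
\begin{align*}
\dot{\mathbf H}_\mu&=2\int\chi j+\dot L\mu\int\chi\varrho-\frac{\dot L\mu^2}2-\dot\ell\int(X\chi-\Upsilon)\varrho,\\
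\ddot{\mathbf H}_\mu&=\frac1\ell\int\theta^2\big(|2\psi_x+is\psi|^2-2p(\varrho)\big)-\frac1{\ell^3}\int(\theta^2)''\varrho-\ddot\ell\int(X\chi-\Upsilon)\varrho ,
\end{align*}
where the profiles are evaluated at $X$. The last term is nonnegative, because $\ddot\ell\le0$. Moreover $|2\psi_x+is\psi|\ge2\big|\partial_x|\psi|\big|$, $|p(\varrho)|\le C\varrho^2$ and
\[
\int\theta^2\varrho^2\le\mu_*\|\theta\psi\|_\infty^2\le C\mu_*^{3/2}\Big(\big\|\theta\,\partial_x|\psi|\big\|+\ell^{-1}\mu_*^{1/2}\Big).
\]
At a time when $\mu$ is a maximizer, \eqref{low} therefore gives
\[
\ddot{\mathbf H}_\mu\ge-C\Big(\frac{\mu_*^3}\ell+\frac{\mu_*^2}{\ell^2}+\frac{\mu_*}{\ell^3}\Big)\ge-\frac{C'}{L^2}.
\]

\emph{Conclusion.} Let $\ddot{\mathbf E}=C'/L^2$. At every time, the continuous function $\mathbf H+\mathbf E$ is touched from below by a $\mathscr C^2$ function whose second derivative is nonnegative at that time. So it is convex. Let $\mu_0$ and $\mu_1$ be maximizers at the times $0$ and $t_1$. Comparing with the slope of the chord, we get
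\[
\dot{\mathbf H}_{\mu_1}(t_1)\ge\dot{\mathbf H}_{\mu_0}(0)-\int_0^\infty\frac{C'}{L^2}\,dt=\dot{\mathbf H}_{\mu_0}(0)-\frac{C'M_0}{\Lambda L_0}.
\]
At a maximizer we have \eqref{mu}, $\dot L\mu\le\Lambda$ and $0\le\dot\ell\le\Lambda/2$. Hence $|\dot{\mathbf H}_\mu-2\int\chi j|\le\frac\Lambda2\int\chi\varrho$. Returning to the original solution gives the claim, with $\chi_0(x)=\chi((x+L_0\mu_0)/\sqrt{L_0})$.
\end{proof}

\section{Final estimates and convergence of the parameters}

\begin{proposition}\label{Pfin}
If $\eta$ is small enough, independently of $R$, then \eqref{boot} on $[0,T]$ implies $n(T)\le e^{CR^2}n(0)$.
\end{proposition}

\begin{proof}
By \eqref{gron} we may assume $n(0)>0$. Let $C_2$ be a large constant, and let $r\in2^{\mathbb Z}$ satisfy $C_2Rn(0)\le r\le n(T)$. By \eqref{boot}, $r\le\eta^2$ and $R\le r^{-1/2}$. We show that each such $r$ accounts for a fixed amount of kinetic energy at time $T$.

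\emph{Step 1: growth produces outgoing momentum.} Let $t_r$ be the first time at which $\|u\|=r$. By \eqref{gron}, $t_r\ge1$ and $\|u\|\ge cr$ on $[t_r-1,t_r]$. By \eqref{dis}, there is $t'$ in this interval with $\cD(t')\le CRr\le Cr^{1/2}$. Combining \eqref{mass}, \eqref{dis} and $|\mathbf I(0)|\le CRn(0)$, we get
\[
c^2r^2\le Cn(0)^2+Cr\big(2\,\mathbf I(t')+CRn(0)+Cr^2\big).
\]
For $C_2$ large and $\eta$ small, this gives $\mathbf I(t')\ge c_1r$ with a constant $c_1>0$.

\emph{Step 2: this momentum is far from the soliton.} We work at time $t'$. Fix $M_0\ge1$ that bounds the mass and the supremum of $\psi$. Let $L_0$ be a constant to be chosen, and put $B=\frac2\kappa\log\frac1r$. Then $\|\phi+U\|_{H^1(|x|>B)}\le Cr^2$. We have
\[
\int\zeta^2|j(v)|=\int|j(\zeta v)|\le Cr\,\cD^{1/2}\le Cr^{5/4}.
\]
Since $A\ge32/\kappa$, we also have $\zeta^{-2}\le C_{L_0}r^{-1/8}$ for $|x|\le B+2M_0L_0$. Hence
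\[
\int_{|x|\le B+2M_0L_0}|j(v)|\le C_{L_0}r^{9/8}.
\]
As $|\Phi-\Phi(+\infty)\sgn x|\le C\zeta^2$, it follows that
\[
\mathbf I(t')=\Phi(+\infty)\Big(\int_{x>B}j(v)-\int_{x<-B}j(v)\Big)+O(r^{9/8}).
\]
After a reflection in $x$ if needed, $\int_{x>B}j(v)\ge5c_2r$, where $c_2>0$ does not depend on $L_0$. By \eqref{dec} and \eqref{H1},
\[
\int_{x>B}\big|j(\psi)(x+y)-j(v)(x)\big|\,dx\le CRr^2\le Cr^{3/2},\qquad\int_{x>B}|\psi(x+y)|^2dx\le C_3r^2 .
\]
Take $x_0=y(t')+B$. If $\eta$ is small depending on $L_0$, every $\chi_0$ as in Proposition \ref{Pesc} satisfies $\int\chi_0\,j(\psi(t'))\ge4c_2r$ and $\int\chi_0|\psi(t')|^2\le C_3r^2$.

\emph{Step 3: it is still there at time $T$.} Apply Proposition \ref{Pesc} on $[t',T]$ with $\Lambda=\Lambda_r=c_2/(C_3r)$. Fix $L_0$, independently of $r$, so that $C/(\Lambda_rL_0)\le c_2r$. We obtain, in a form that is unchanged by reflection,
\[
\Lambda_r\int\Big(|j(\psi)|-\frac{\Lambda_r}2|\psi|^2\Big)_+(T)\,dx\ge\frac{c_2^2}{C_3}.
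\]

\emph{Step 4: summation.} The numbers $\Lambda_r$ form a geometric progression of ratio $2$. At a given point, only those with $\Lambda_r<2|j(\psi)|/|\psi|^2$ contribute. Hence
\[
\sum_r\Lambda_r\Big(|j(\psi)|-\frac{\Lambda_r}2|\psi|^2\Big)_+\le\frac{4\,j(\psi)^2}{|\psi|^2}\le4|\psi_x|^2 ,
\]
the left side being $0$ where $\psi=0$. By \eqref{H1}, there are at most $CR^2$ values of $r$. Thus $n(T)\le2^{CR^2+1}C_2Rn(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Fix $\eta$ so that all the above holds and $C\eta<\frac12$ in \eqref{H1}. For $C_0$ large, the inequalities \eqref{boot} hold strictly at $t=0$. On any interval $[0,T]$ where they hold, Proposition \ref{Pfin} gives $n(T)\le Ce^{CR^2}\epsilon$. By \eqref{cons}, $(A_1)$ and \eqref{H1}, we also have $|\omega-\omega(0)|\le Cn(T)^2$ and $|\beta-\beta(0)|\le CRn(T)$. For $C_0$ large, it follows that
\[
\sup_{[0,T]}\big(\|u\|+|\omega-\omega_0|+|\beta|\big)\le e^{C_0R^2/2}\epsilon\le e^{-C_0R^2}.
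\]
Together with \eqref{H1}, this improves \eqref{boot} strictly and keeps $\psi$ bounded in $H^1$. By continuity, the solution and its decomposition exist for all $t\ge0$, and \eqref{orb} holds. Existence for $t\le0$ follows by applying this to $\bar\psi(-t)$.

By \eqref{dis}, $\int_0^\infty\cD<\infty$. The function $\|\rho v\|^2+|z|^4$ is integrable in time. Its derivative is $O(\cD)$, by \eqref{mz} and by \eqref{loc1} with $\Theta=\rho^2$. So it tends to $0$. Since $u$ is bounded in $H^1$, we conclude that $u(t)\to0$ uniformly on bounded intervals.

By \eqref{beta}, both $\|v\|^2$ and $\beta+\nu$ converge. As $z\to0$ and $\nu\to0$, the mass $\|u\|^2$ converges and $\beta$ has a limit $\beta_+$. By \eqref{cons}, $\|\phi_\omega\|^2$ converges, and $(A_1)$ shows that $\omega$ has a limit $\omega_+$. Finally $m\to0$ by \eqref{mz}, so $\dot y\to2\beta_+$ and $\dot\gamma\to\omega_++\beta_+^2$. The limit \eqref{asy} now follows from \eqref{dec}.
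\end{proof}

\end{document}
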